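# A short proof of the stable limit theorem on the Poisson space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herry's theorem gives two alternative sets of conditions under which Kabanov–Skorokhod integrals converge stably to a Gaussian mixture. We give a one-page proof from the definition of the divergence, the Mecke formula and the fundamental theorem of calculus. The alternative that uses the energy bracket is proved as stated, in every dimension. The alternative that uses the scalar product is false as stated. We give a counterexample, and our proof yields the necessary and sufficient correction. The same argument corrects and proves the companion theorem for Poisson mixtures.

## 1. The theorem

Let $\eta$ be a Poisson process on a $\sigma$-finite measure space $(Z,\mathcal Z,\nu)$. As in [1], we realise it as a sum of Dirac masses $\varepsilon_z$. Random variables are $\sigma(\eta)$-measurable unless stated otherwise. For $H=f(\eta)$ put
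$$H^+(z)=f(\eta+\varepsilon_z),\qquad DH=H^+-H,\qquad H^\circ=\tfrac12(H+H^+).$$
The space $\operatorname{dom}D$ consists of the $H\in L^2(\mathbb P)$ with $DH\in L^2(\mathbb P\otimes\nu)$. The divergence $\delta$ is by definition the adjoint of $D$:
$$\mathbb E(H\,\delta u)=\mathbb E\int u\,DH\,d\nu,\qquad H\in\operatorname{dom}D,\ u\in\operatorname{dom}\delta. \tag{1}$$
For $u,v\in L^2(\mathbb P\otimes\nu)$, possibly vector-valued, define
$$[u,v]_\nu=\int u\otimes v\,d\nu,\qquad [u,v]_\Gamma=\frac12[u,v]_\nu+\frac12\int (u\otimes v)(\eta-\varepsilon_z,z)\,\eta(dz).$$
The Mecke formula [10, Theorem 4.1] states that
$$\mathbb E\int f(\eta,z)\,\eta(dz)=\mathbb E\int f(\eta+\varepsilon_z,z)\,\nu(dz)$$
whenever $f\ge0$ or either side converges absolutely. Applied to the second half of $[u,v]_\Gamma$, it gives, for bounded $H$,
$$\mathbb E\big(H\,[u,v]_\Gamma\big)=\mathbb E\int H^\circ\,u\otimes v\,d\nu. \tag{2}$$

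We say that $F_n\to F_\infty$ *stably* if $(F_n,W)\to(F_\infty,W)$ in law for every $\sigma(\eta)$-measurable random vector $W$. The limit lives on an extension of the probability space.

A *test function* is a simple function $\psi\ge0$ with $\nu(\psi>0)<\infty$. Let $\mathcal E$ be the family of variables $e^{-\eta(\psi)}$, with $\psi$ a test function. It contains $1$, is closed under products, and generates $\sigma(\eta)$ because $\nu$ is $\sigma$-finite.

Let $u_n\in\operatorname{dom}\delta$ and $F_n=\delta u_n\in\operatorname{dom}D$ be $\mathbb R^d$-valued. Let $S$ be a square-integrable random matrix with $d$ rows, and let $N$ be a standard Gaussian vector independent of $\eta$. Herry's conditions are the following, with all brackets converging in $L^1(\mathbb P)$:

- $(\mathrm R_3)$: $\ \mathbb E\int|u_n|\,|DF_n|^2\,d\nu\to0$.
- $(\mathrm S_\beta)$, for $\beta\in\{\Gamma,\nu\}$: $\ [u_n,DF_n]_\beta\to SS^T$.
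- $(\mathrm W_\Gamma)$: $\ [u_n,DG]_\Gamma\to0$ for all $G\in\mathcal E$. (Herry assumes this for a larger class of $G$.)
- $(\mathrm W_\nu)$: $\ [u_n,h]_\nu\to0$ for all $h\in L^2(\nu)$.

The main theorem of [1], Theorem 2.1, asserts that $F_n\to SN$ stably under $(\mathrm R_3)$, $(\mathrm S_\beta)$ and $(\mathrm W_\beta)$, for either value of $\beta$. We prove the following.

**Theorem 1.** *Assume $(\mathrm R_3)$.*

**(a)** *If $(\mathrm S_\Gamma)$ and $(\mathrm W_\Gamma)$ hold, then $F_n\to SN$ stably.*

**(b)** *If $(\mathrm S_\nu)$ and $(\mathrm W_\nu)$ hold, then $F_n\to SN$ stably if and only if, for all $\lambda\in\mathbb R^d$ and all test functions $\psi$,*
$$c_n(\lambda,\psi):=\mathbb E\Big(e^{i\lambda\cdot F_n-\eta(\psi)}\int(e^{-\psi}-1)(\lambda\cdot u_n)(\lambda\cdot DF_n)\,d\nu\Big)\to0. \tag{C}$$
*Condition* (C) *is automatic if $\sup_n\mathbb E\int_B|u_n|\,d\nu<\infty$ whenever $\nu(B)<\infty$.*

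In particular, Herry's second alternative is correct when $(u_n)$ is bounded in $L^2(\mathbb P\otimes\nu)$. Section 5 shows that (C) cannot be dropped in general. Thus Theorem 1 covers every case in which Herry's assertion is true.

## 2. Previous work and what is new

For deterministic variance, convergence in law under conditions of this kind is due to Peccati, Solé, Taqqu and Utzet [7] for $\beta=\nu$, and to Döbler and Peccati [9] for $\beta=\Gamma$. Poisson limits were treated by Peccati [8].

For random variance, the only proof I know is Herry's. It adapts the Wiener-space method of Nourdin and Nualart [3]. It proves tightness, extracts a subsequential limit, and passes derivatives of characteristic functions to that limit. It then derives and solves a differential equation for the conditional characteristic function of the limit. It relies on several characterisations of stable convergence, on integration-by-parts lemmas involving add and drop operators, and on a derivation identity from the companion note [2]. The two brackets are handled with different test variables.

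Our proof computes the limit directly from one pointwise identity, (3) below. It needs no tightness argument, subsequence or conditional differential equation, and no result from [1] or [2]. It is scalar in every dimension, and the two brackets differ only in how the product rule is written.

The interpolation in (3) is known. It is the Fourier form of the smart path of Nourdin, Nualart and Peccati [4], and it appears in Nualart and Yoshida [5]. Those papers, like the quantitative part of [1], integrate by parts along the path. This differentiates the limiting variance and so needs further hypotheses on it. **The simplification is to reverse the order.** We integrate by parts against $\mathcal E$ only, extend the resulting limit to all bounded weights, and then treat the factor containing the variance as one such weight. The variance is never differentiated.

Testing Stein's identity on exponentials goes back to Tikhomirov [11]. A related Stein-type criterion for stable convergence is given in [6, Theorem 3.1]. The use of duality, Taylor's formula and the variables $e^{-\eta(\psi)}$ follows [1].

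To my knowledge, condition (C) and the counterexamples are also new. The quantitative bounds of [1] are separate results and are not treated here.

## 3. Proof of Theorem 1

Fix $\lambda\in\mathbb R^d$ and put
$$X_n=\lambda\cdot F_n,\qquad v_n=\lambda\cdot u_n,\qquad V=|S^T\lambda|^2.$$
Then $X_n=\delta v_n$ and $[v_n,DX_n]_\beta\to V$ in $L^1$. By (1) and (2), $\mathbb EX_n^2=\mathbb E[v_n,DX_n]_\beta$, so $(X_n)$ is bounded in $L^2$.

Differentiating $\exp(itX_n-(1-t^2)V/2)$ in $t$ gives
$$e^{iX_n}-e^{-V/2}=\int_0^1e^{-(1-t^2)V/2}\,Y_n(t)\,dt,\qquad Y_n(t):=(iX_n+tV)e^{itX_n}. \tag{3}$$

**Step 1: $\mathbb E(GY_n(t))\to0$ for $G=e^{-\eta(\psi)}\in\mathcal E$ and $0<t\le1$.**

Put $K=e^{itX_n}$ and $h=e^{-\psi}-1\in L^2(\nu)$, so that $DG=hG$. Since $|D(GK)|\le|h|+|DX_n|$, we have $GK\in\operatorname{dom}D$. By (1),
$$\mathbb E(GKX_n)=\mathbb E\int v_n\,D(GK)\,d\nu. \tag{4}$$
Write $a\approx b$ if $|a-b|\le\frac12(DX_n)^2$. By $(\mathrm R_3)$, an error of this size in $D(GK)$ changes (4) by $o(1)$. From
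$$DK=K(e^{itDX_n}-1)=K^+(1-e^{-itDX_n})$$
and $|e^{ix}-1-ix|\le x^2/2$, we get both $DK\approx itK\,DX_n$ and $DK\approx itK^+DX_n$. Note also that $0\le G,G^+\le1$.

*Case (a).* Write the product rule as
$$D(GK)=K^\circ DG+G^\circ DK\approx K^\circ DG+it\,(GK)^\circ DX_n.$$
By (4) and (2), and then by $(\mathrm W_\Gamma)$ and $(\mathrm S_\Gamma)$,
$$\mathbb E(GKX_n)=\mathbb E\big(K[v_n,DG]_\Gamma\big)+it\,\mathbb E\big(GK[v_n,DX_n]_\Gamma\big)+o(1)=it\,\mathbb E(GKV)+o(1).$$
This is the claim.

*Case (b).* Write the product rule as
$$D(GK)=K\,DG+G^+DK\approx GK\,(h+it\,DX_n+it\,h\,DX_n).$$
In (4), the first term contributes $o(1)$ by $(\mathrm W_\nu)$. The second contributes $it\,\mathbb E(GKV)+o(1)$ by $(\mathrm S_\nu)$. The third contributes exactly $i\,c_n(t\lambda,\psi)/t$. Hence
$$\mathbb E(GY_n(t))=-c_n(t\lambda,\psi)/t+o(1), \tag{5}$$
and (C) gives the claim.

**Step 2: $\mathbb E(GY_n(t))\to0$ for every bounded $G$.**

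Fix $t$. The bounded $G$ with this property form a vector space containing $\mathcal E$. This space is closed under bounded pointwise limits, because
$$\sup_n\big|\mathbb E\big((G-G')Y_n(t)\big)\big|\le\|G-G'\|_2\,\sup_n\|X_n\|_2+\mathbb E\big(|G-G'|\,V\big).$$
The family $\mathcal E$ contains $1$, is closed under products and generates $\sigma(\eta)$. By the functional monotone class theorem, the space contains every bounded $\sigma(\eta)$-measurable variable.

**Step 3: conclusion.**

Let $G$ be bounded. Multiply (3) by $G$ and take expectations. For each $t$, apply Step 2 to the bounded variable $Ge^{-(1-t^2)V/2}$. Since $\sup_{n,t}\mathbb E|Y_n(t)|<\infty$, dominated convergence in $t$ gives
$$\mathbb E\big(Ge^{i\lambda\cdot F_n}\big)\to\mathbb E\big(Ge^{-V/2}\big)=\mathbb E\big(Ge^{i\lambda\cdot SN}\big).$$
Taking $G=e^{i\mu\cdot W}$ and applying Lévy's continuity theorem, we get $(F_n,W)\to(SN,W)$ in law. This proves the convergence in (a) and in (b).

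**The two remaining assertions of (b).** With $B=\{\psi>0\}$, the Cauchy–Schwarz inequality gives
$$|c_n(\lambda,\psi)|\le|\lambda|^2\Big(\mathbb E\int_B|u_n|\,d\nu\Big)^{1/2}\Big(\mathbb E\int|u_n||DF_n|^2\,d\nu\Big)^{1/2}.$$
So the stated bound on $u_n$, together with $(\mathrm R_3)$, implies (C).

For necessity, suppose that $F_n\to SN$ stably, and put $X=\lambda\cdot SN$. Then $(X_n,G,V)\to(X,G,V)$ in law, and $(Y_n(1))$ is uniformly integrable. Hence
$$\mathbb E(GY_n(1))\to\mathbb E\big(G(iX+V)e^{iX}\big)=0,$$
because $X$ has law $\mathcal N(0,V)$ given $\eta$. Equation (5) was derived without (C), and at $t=1$ it now yields (C). ∎

## 4. Poisson mixtures

The same three steps handle the companion result. Let $d=1$ and $0\le M\in L^1(\mathbb P)$. Given $\eta$, let $P_M$ be a Poisson variable with mean $M$. Theorem 2.2 of [1] asserts that $F_n\to P_M-M$ stably under $(\mathrm W_\nu)$ and the following two conditions:

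- $(\mathrm P_3)$: $\ \mathbb E\int|u_n\,DF_n\,(DF_n-1)|\,d\nu\to0$.
- $(\mathrm M_\nu)$: $\ [u_n,DF_n]_\nu\to M$ in $L^1$.

This assertion needs the same correction.

**Theorem 2.** *Assume $(\mathrm P_3)$, $(\mathrm M_\nu)$ and $(\mathrm W_\nu)$. Then $F_n\to P_M-M$ stably if and only if $c_n(t,\psi)\to0$ for all $t\notin2\pi\mathbb Z$ and all test functions $\psi$. This condition holds if $\mathbb E\int_B|u_n|\,d\nu\to0$ whenever $\nu(B)<\infty$, and in particular if $u_n\ge0$.*

*Proof.* As before, $(F_n)$ is bounded in $L^2$. Put
$$\kappa(t)=e^{it}-1-it,\qquad Y_n(t)=(iF_n-M\kappa'(t))e^{itF_n}.$$
The error formula for linear interpolation at the nodes $0$ and $1$ gives
$$|e^{itx}-1-(e^{it}-1)x|\le\tfrac12t^2|x(x-1)|,\qquad x\in\mathbb R.$$
So case (b) of Step 1 applies with the coefficient $it$ replaced by $e^{it}-1$, and with $(\mathrm P_3)$ controlling the error. For $t\ne0$ and $G=e^{-\eta(\psi)}$ it gives
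$$\mathbb E(GY_n(t))=i(e^{it}-1)\,t^{-2}c_n(t,\psi)+o(1). \tag{6}$$
Under the stated condition this tends to $0$, and Step 2 extends the convergence to all bounded $G$. In place of (3), use
$$e^{isF_n}-e^{M\kappa(s)}=\int_0^se^{M(\kappa(s)-\kappa(t))}\,Y_n(t)\,dt.$$
The weight is bounded on $\{M\le k\}$, so Step 3 gives
$$\mathbb E\big(G\,\mathbf 1_{\{M\le k\}}(e^{isF_n}-e^{M\kappa(s)})\big)\to0.$$
The difference in parentheses has modulus at most $2$, so we may let $k\to\infty$. Since $e^{M\kappa(s)}=\mathbb E(e^{is(P_M-M)}\mid\eta)$, stable convergence follows.

Necessity follows from (6) as in Theorem 1, because $X=P_M-M$ satisfies $\mathbb E\big((iX-M\kappa'(t))e^{itX}\mid\eta\big)=0$.

Finally, $|x|\le2+|x(x-1)|$ for real $x$. By $(\mathrm P_3)$,
$$|c_n(t,\psi)|\le2t^2\,\mathbb E\int_{\{\psi>0\}}|u_n|\,d\nu+o(1).$$
If $u_n\ge0$, the right side tends to $0$ by $(\mathrm W_\nu)$. ∎

## 5. The correction cannot be omitted

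This section is not needed for the proofs above. For $\beta=\nu$, the argument in [1] expands a function of $F_n+\delta h$, with $h\in L^2(\nu)$. The increment of this variable is $DF_n+h$, so the Taylor remainder is not controlled by $(\mathrm R_3)$ or $(\mathrm P_3)$. The following examples show that the statements themselves fail.

**Proposition 3.** *Let $Z=[0,\infty)$ with Lebesgue measure, and let $d=1$. There is a random variable $V$ with values in $\{0,1,2\}$ for which both of the following hold.*

**(i)** *Some sequence $F_n=\delta u_n\in\operatorname{dom}D$ satisfies $(\mathrm R_3)$, $(\mathrm W_\nu)$ and $(\mathrm S_\nu)$ with $S=\sqrt V$, but does not converge in law to $SN$.*

**(ii)** *Some sequence $F_n=\delta u_n\in\operatorname{dom}D$ satisfies $(\mathrm P_3)$, $(\mathrm W_\nu)$ and $(\mathrm M_\nu)$ with $M=V$, but does not converge in law to $P_M-M$.*

The idea is to add a large oscillating integrand with zero divergence. This changes the bracket without changing $F_n$.

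*Proof.* **The kernel.** Let $A=[0,1)$, $B=[1,2)$, and $r_k(x)=(-1)^{\lfloor2^kx\rfloor}$ for $k\ge1$. The nonempty finite products of distinct $r_k$, called Walsh functions, have mean zero and are orthonormal on each of $A$ and $B$. Choose a set $J_n$ of Walsh functions and a function $g$ as follows.

- For (i), let $J_n=\{r_{n+1},\dots,r_{2n}\}$ and $g=n^{-1/2}\mathbf 1_{[2n,3n)}$.
- For (ii), let $J_n$ consist of all $2^n-1$ nonempty products of $r_{n+1},\dots,r_{2n}$, and let $g=\mathbf 1_{[2n,2n+1)}$.

Put $m=|J_n|$ and $w(x,y)=m^{-1}\sum_{\phi\in J_n}\phi(x)\phi(y)$. For every $x$ and for $I\in\{A,B\}$,
$$\int_Iw(x,y)\,dy=0,\qquad\int_Iw(x,y)^2\,dy=\frac1m. \tag{7}$$

**The functionals.** Let $\xi$ be the restriction of $\eta$ to $A\cup B$. For $I\in\{A,B\}$, let $E_I$ be the event that $\xi=\varepsilon_x$ for some $x\in I$. Each of these events has probability $e^{-2}$. Writing $x$ for the single point, define
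$$p(z)=\mathbf 1_{E_A}\mathbf 1_B(z)\,w(x,z),\qquad q(z)=\mathbf 1_{E_B}\mathbf 1_A(z)\,w(x,z).$$
Let $T=w(x,y)$ if $\xi=\varepsilon_x+\varepsilon_y$ with $x\in A$ and $y\in B$, and let $T=0$ otherwise.

By (7), $\int p\,d\nu=0$. For $H\in\operatorname{dom}D$, the Mecke formula therefore gives
$$\mathbb E\int p\,DH\,d\nu=\mathbb E\int p\,H^+\,d\nu=\mathbb E\Big(H\int p(\eta-\varepsilon_z,z)\,\eta(dz)\Big)=\mathbb E(HT).$$
Thus $p\in\operatorname{dom}\delta$ and $\delta p=T$. By symmetry, $\delta q=T$. Set
$$u_n=g+p+m(p-q),\qquad F_n=\delta u_n=\eta(g)-\nu(g)+T.$$
Then $DF_n=g+DT$. Since $DT$ is bounded and vanishes outside $A\cup B$, we have $F_n\in\operatorname{dom}D$. Wherever $p(z)$ or $q(z)$ is nonzero, $DF_n(z)=w(x,z)$.

**The bracket.** By (7) and $\int g^2\,d\nu=1$,
$$[u_n,DF_n]_\nu=1+\frac{m+1}{m}\mathbf 1_{E_A}-\mathbf 1_{E_B}\ \longrightarrow\ V:=1+\mathbf 1_{E_A}-\mathbf 1_{E_B}$$
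uniformly. This gives $(\mathrm S_\nu)$ and $(\mathrm M_\nu)$.

**Condition $(\mathrm W_\nu)$.** For $h\in L^2(\nu)$ we have $|[g,h]_\nu|\le\|h\mathbf 1_{[2n,\infty)}\|_2\to0$. Also
$$\mathbb E\big((m[p,h]_\nu)^2\big)=e^{-2}\sum_{\phi\in J_n}\Big(\int_B\phi h\,d\nu\Big)^2\to0$$
by Bessel's inequality, since each Walsh function lies in only finitely many $J_n$. The same holds for $q$.

**The remainder in (i).** For fixed $x$, the function $mw(x,\cdot)$ is a sum of $m$ independent symmetric signs on $I\in\{A,B\}$. Hence $\int_Iw^4\,dy\le3m^{-2}$. By (7) and Cauchy–Schwarz, $\int_I|w|^3\,dy\le\sqrt3\,m^{-3/2}$. Therefore
$$\mathbb E\int|u_n||DF_n|^2\,d\nu\le n^{-1/2}+\sqrt3\,(2m+1)\,m^{-3/2}\to0.$$

**The remainder in (ii).** Here
$$1+mw(x,y)=\prod_{k=n+1}^{2n}\big(1+r_k(x)r_k(y)\big)\in\{0,m+1\}.$$
So $w\in\{-1/m,1\}$ and $w^2|w-1|\le2m^{-2}$. On $\{g\neq0\}$ we have $DF_n=1$. Therefore
$$\mathbb E\int|u_n\,DF_n\,(DF_n-1)|\,d\nu\le2(2m+1)\,m^{-2}\to0.$$

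**The actual limits.** We have $\mathbb ET^2=e^{-2}/m\to0$, so $F_n$ has the same limit in law as $\eta(g)-\nu(g)$.

In (i), this limit is $\mathcal N(0,1)$, whereas $\sqrt V\,N$ has an atom of mass $e^{-2}$ at $0$.

In (ii), it is the centred Poisson law with parameter $1$, which is supported on $\{-1,0,1,\dots\}$. But $P_V-V=-2$ with probability $e^{-4}$. ∎
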